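\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,esint}
\usepackage[left=1.2in,right=1.2in,bottom=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\hA}{\widehat{A}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lipschitz estimate in $\e$-scale flat domains]{A short proof of the Lipschitz estimate\\ in $\e$-scale flat domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhuge's large-scale boundary Lipschitz estimate for periodic elliptic systems in $\e$-scale flat domains. A single duality argument in $L^2$ removes the roughness of the boundary and the oscillation of the coefficients together, and the estimate then follows from the almost monotonicity of one quantity. No Meyers or Calder\'on--Zygmund estimate is needed, nor any earlier uniform regularity theorem in homogenization. The proof also covers the endpoint exponent $\sigma=1/2$ and uses the flatness at one boundary point only.
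\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $D\subset\R^d$ be a bounded domain, possibly depending on $\e\in(0,1)$, with $0\in\partial D$. Write $B_r=B_r(0)$, $D_r=D\cap B_r$ and $f^\e(x)=f(x/\e)$. We study solutions of
\begin{equation}\label{eq.main}
\left\{
\begin{aligned}
\nabla\cdot(A^\e\nabla u)&=0 &&\text{in } D_2,\\
u&=0 &&\text{on } \partial D\cap B_2,
\end{aligned}
\right.
\end{equation}
where $A$ is periodic. The question is whether the averages of $|\nabla u|^2$ over $D_r$ stay bounded, uniformly in $\e$, as $r$ decreases to $\e$.

For $C^{1,\alpha}$ domains this goes back to Avellaneda and Lin \cite{AL87}, who argued by compactness. A quantitative method was later developed in \cite{ASm16,ASh16,S17}. Kenig and Prange \cite{KP15,KP18} treated oscillating graphs $x_d=\e\psi(x'/\e)$, eventually with $\psi$ only bounded and Lipschitz. Zhuge \cite{Z21} then removed every regularity assumption below the scale $\e$. His hypotheses are the following.

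\begin{definition}\label{def.flat}
For $\beta\in[0,1]$, we call $D$ \emph{$\beta$-flat in $B_r$} if there is a unit vector $n$ with
\[
B_r\cap\{x\cdot n<-\beta r\}\subset D_r\subset\{x\cdot n<\beta r\}.
\]
We call $D$ \emph{$\e$-scale flat at $0$} with modulus $\zeta$ if it is $\zeta(r,\e/r)$-flat in $B_r$ for every $r\in(\e,1)$. It is \emph{$\e$-scale flat} if the same holds around each boundary point.
\end{definition}

\begin{definition}\label{def.adm}
A continuous function $\zeta:(0,1]^2\to(0,1]$ is \emph{$\sigma$-admissible} if
\[
\lim_{t\to0^+}\sup_{r,s\in(0,t)}\zeta(r,s)=0
\quad\text{and}\quad
\lim_{t\to0^+}\sup_{\e\in(0,t^2)}\int_{\e/t}^{t}\zeta(r,\e/r)^\sigma\,\frac{dr}{r}=0.
\]
\end{definition}

The proof in \cite{Z21} compares $u$ in the energy norm with a solution over a flat boundary, and for this it needs higher integrability of $\nabla u$. It first obtains a large-scale Meyers estimate from Gehring's lemma. It upgrades this to a large-scale Calder\'on--Zygmund estimate, using a real-variable argument and the Lipschitz estimate over flat boundaries. It then applies a convergence rate in Lipschitz domains and an iteration lemma for three coupled quantities. The later extensions to fluids \cite{HPZ24} and to parabolic systems \cite{YZ24} also start from a large-scale Meyers estimate. Our aim is to show that for \eqref{eq.main} all of these steps can be avoided.

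\subsection{Assumptions and main result}
Let $A=(a_{ij})_{1\le i,j\le d}$, where each $a_{ij}$ is a measurable function with values in the $m\times m$ matrices. Repeated indices are summed, so that $A\nabla u\cdot\nabla\varphi=a_{ij}\partial_ju\cdot\partial_i\varphi$. We assume:
\begin{itemize}
\item Ellipticity: $\norm{A}_{L^\infty}\le\Lambda$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ for all $\xi\in\R^{m\times d}$.
\item Periodicity: $A$ is $\Z^d$-periodic.
\end{itemize}
A weak solution of \eqref{eq.main} is a function $u\in H^1(D_2;\R^m)$ that satisfies the system in the sense of distributions and has $\varphi u\in H^1_0(D_2;\R^m)$ for all $\varphi\in C_0^\infty(B_2)$. We extend it by zero, so that $u\in H^1(B_2;\R^m)$.

\begin{theorem}\label{thm.main}
Let $\e\in(0,1)$, and let $D$ be $\e$-scale flat at $0$ with a $\sigma$-admissible modulus $\zeta$, where $\sigma\in(0,1/2]$. If $u$ is a weak solution of \eqref{eq.main}, then
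\begin{equation}\label{est.main}
\frac1{r^d}\int_{D_r}|\nabla u|^2\le C\int_{D_2}|\nabla u|^2\qquad\text{for all } r\in(\e,1).
\end{equation}
Consequently,
\begin{equation}\label{est.avg}
\bigg(\fint_{D_r}|\nabla u|^2\bigg)^{1/2}\le C\bigg(\fint_{D_2}|\nabla u|^2\bigg)^{1/2}
\end{equation}
for every $r\in(\e,1)$ with $\zeta(r,\e/r)\le1/2$, and also for every $r\in(C\e,1)$. The constant $C$ depends only on $d,m,\Lambda$ and $\zeta$.
\end{theorem}

\begin{remark}
The main theorem of \cite{Z21} is \eqref{est.avg} for $r\in(\e,1)$, with $\sigma<1/2$ and flatness at every boundary point. That paper works under the standing convention $\zeta(r,\e/r)\le1/2$ for all $r\in(\e,1)$, adopted after its Lemma~2.1. So Theorem~\ref{thm.main} contains it. We need the convention only to replace $r^d$ by $|D_r|$ when $r$ is comparable to $\e$, and Remark~\ref{rem.example} shows that for this purpose it cannot simply be dropped.
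\end{remark}

\subsection{Outline of the proof}
The proof rests on two observations.

First, suppose that $D$ is $t$-flat in $B_1$ with $t\ge\e$. Then the rough boundary lies in a layer of width $2t$ along a face of a smooth domain $\Omega$, and $u$ solves the system in the rest of $\Omega$. Error estimates in homogenization discard a boundary layer in any case, so the roughness can be discarded with it. If the error is measured in $L^2$, by duality, the cost of the layer is a product
\[
\norm{\nabla u}_{L^2(\text{layer})}\,\norm{\nabla\phi}_{L^2(\text{layer})},
\]
where $\phi$ solves a constant-coefficient problem in $\Omega$. Since $\phi\in H^2(\Omega)$, the second factor is $O(t^{1/2})$. The first factor therefore need not be small, and no higher integrability of $\nabla u$ is required.

Second, we approximate $u$ at all scales by multiples $q\delta$ of the same function $\delta=\dist(\cdot,\R^d\setminus D)$. Normals at different scales then never have to be compared. For suitable constants $K$ and $\theta$, the quantity
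\[
N(r)=\inf_{q\in\R^m}\Big\{|q|+Kr^{-1-d/2}\norm{u-q\delta}_{L^2(B_r)}\Big\}
\]
satisfies $N(\theta r)\le\big(1+C(\zeta(r,\e/r)+\e/r)^{1/2}\big)N(r)$. Multiplying these inequalities proves the theorem.

Several ingredients are borrowed. The scheme of approximation followed by excess decay is that of \cite{ASm16,ASh16,S17}, and the zero extension and the enclosing half-space are as in \cite{Z21}. Lemma~\ref{lem.interior} is the usual two-scale computation; see \cite[Chapter 3]{S18}. Duality is the classical route to $L^2$ errors, both in homogenization \cite{G06,Su13} and in domain perturbation \cite{SS02}. Expansions in terms of the distance function are common in boundary regularity \cite[Section 2.7]{FR24}, and $N$ is a $K$-functional in the sense of Peetre. Bounds by the exponential of a Dini integral, as in Lemma~\ref{lem.iteration}, are known for scalar equations; see \cite{T24} and the work of Kozlov and Maz'ya cited there. Our contribution is to combine these tools so that only the energy of $u$ is ever used.

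\subsection{Organization of the paper}
Section 2 contains the approximation lemma, and Section 3 the proof of Theorem~\ref{thm.main}. Unless stated otherwise, $C$ depends only on $d,m$ and $\Lambda$.

\section{Approximation}

\subsection{Standard facts}
We recall the correctors of the adjoint system; see \cite[Chapters 2 and 3]{S18}. Put $a^*_{ij}=a_{ji}^T$ and $Y=[0,1)^d$. There are periodic matrix-valued functions $\chi_k$ and $F_{jik}$, with $H^1(Y)$ norms at most $C$, and constant matrices $\widehat a^*_{ik}$, such that
\begin{equation}\label{eq.corrector}
a^*_{ik}+a^*_{ij}\partial_j\chi_k=\widehat a^*_{ik}+\partial_jF_{jik},\qquad F_{jik}=-F_{ijk}.
\end{equation}
The homogenized matrix $\hA$, with entries $\widehat a_{ki}=(\widehat a^*_{ik})^T$, satisfies $|\hA|\le C$ and $\hA\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$.

We use two estimates for constant-coefficient systems; see \cite[Chapter 4]{GM12}. First, let $\Omega$ be a bounded smooth domain. If $\phi\in H_0^1(\Omega;\R^m)$ solves $-\nabla\cdot(\hA^*\nabla\phi)=w$, then
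\begin{equation}\label{est.H2}
\norm{\phi}_{H^2(\Omega)}\le C_\Omega\norm{w}_{L^2(\Omega)}.
\end{equation}
Second, let $B_s^+=\{x\in B_s(z):(x-z)\cdot n<0\}$ for a point $z$ and a unit vector $n$. If $h\in H^1(B^+_{1/4};\R^m)$ solves $\nabla\cdot(\hA\nabla h)=0$ and vanishes on the flat face, then
\begin{equation}\label{est.C2}
\norm{h}_{C^2(\overline{B^+_{1/8}})}\le C\norm{h}_{L^2(B^+_{1/4})}.
\end{equation}
Here and below, $C_\Omega$ depends on $d,m,\Lambda$ and the shape of $\Omega$, and is unchanged by rigid motions of $\Omega$.

Finally, let $\Sigma_s=\{x\in\Omega:\dist(x,\partial\Omega)\le s\}$. For $\phi\in H^2(\Omega)\cap H_0^1(\Omega)$ and $s>0$,
\begin{equation}\label{est.layer}
s^{-1}\norm{\phi}_{L^2(\Sigma_s)}+\norm{\nabla\phi}_{L^2(\Sigma_s)}\le C_\Omega\, s^{1/2}\norm{\phi}_{H^2(\Omega)}.
\end{equation}
Indeed, only small $s$ matters. The second term is bounded by the trace inequality on the surfaces parallel to $\partial\Omega$. The first is bounded by a multiple of the second, by integration along the normals.

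\subsection{Approximation by duality}

\begin{lemma}\label{lem.interior}
Let $u\in H^1(U;\R^m)$ solve $\nabla\cdot(A^\e\nabla u)=0$ in a bounded open set $U$. Let $g\in H^2(\R^d;\R^m)$, and assume that the closed $\e$-neighborhood of its support lies in $U$. Then
\[
\bigg|\int_U\hA\nabla u\cdot\nabla g\bigg|\le C\e\norm{\nabla u}_{L^2(U)}\norm{\nabla^2g}_{L^2(\R^d)}.
\]
\end{lemma}

\begin{proof}
Let $\rho_\e$ be a standard mollifier supported in $B_\e$, and put $\psi=\rho_\e*g\in C_0^\infty(U)$. Since $\norm{\nabla g-\nabla\psi}_{L^2}\le C\e\norm{\nabla^2g}_{L^2}$, it suffices to estimate the integral with $\psi$ in place of $g$.

Let $\varphi=\psi+\e\chi_k^\e\partial_k\psi\in H_0^1(U;\R^m)$ and $G_{ijk}=a^*_{ij}\chi_k-F_{jik}$. By \eqref{eq.corrector},
\[
(a^*_{ij})^\e\partial_j\varphi=\widehat a^*_{ik}\partial_k\psi+\e\,\partial_j\big(F^\e_{jik}\partial_k\psi\big)+\e\,G_{ijk}^\e\partial_j\partial_k\psi.
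\]
Multiply by $\partial_iu$ and integrate. The left side gives zero by the equation. The middle term on the right gives zero because $F_{jik}$ is skew in $i,j$ and $\psi$ has compact support. Thus
\[
\bigg|\int_U\hA\nabla u\cdot\nabla\psi\bigg|\le\e\norm{\nabla u}_{L^2(U)}\big\lVert|G^\e||\nabla^2\psi|\big\rVert_{L^2}.
\]
Jensen's inequality gives $|\nabla^2\psi|^2\le\rho_\e*|\nabla^2g|^2$. By Fubini's theorem and periodicity,
\[
\int|G^\e|^2|\nabla^2\psi|^2\le C\Big(\sup_y\fint_{B_\e(y)}|G^\e|^2\Big)\int|\nabla^2g|^2\le C\int|\nabla^2g|^2.\qedhere
\]
\end{proof}

The next lemma is the key step. It assumes no equation for $u$ near $\partial\Omega$.

\begin{lemma}\label{lem.approx}
Let $\Omega$ be a bounded smooth domain and $0<\e\le t\le1$. Suppose that $u\in H^1(\Omega;\R^m)$ solves $\nabla\cdot(A^\e\nabla u)=0$ in $\Omega\setminus\Sigma_{2t}$. Let $v\in u+H_0^1(\Omega;\R^m)$ solve $\nabla\cdot(\hA\nabla v)=0$ in $\Omega$. Then
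\[
\norm{u-v}_{L^2(\Omega)}\le C_\Omega\,t^{1/2}\norm{\nabla u}_{L^2(\Omega)}.
\]
\end{lemma}

\begin{proof}
Put $w=u-v$, and let $\phi\in H_0^1(\Omega;\R^m)$ solve $-\nabla\cdot(\hA^*\nabla\phi)=w$. Testing this system with $w$, and the system for $v$ with $\phi$, we get
\[
\norm{w}_{L^2(\Omega)}^2=\int_\Omega\hA\nabla w\cdot\nabla\phi=\int_\Omega\hA\nabla u\cdot\nabla\phi.
\]
Choose $\eta\in C_0^\infty(\Omega)$ with $\eta=0$ on $\Sigma_{4t}$, $\eta=1$ on $\Omega\setminus\Sigma_{6t}$, and $|\nabla^k\eta|\le Ct^{-k}$ for $k=0,1,2$. Let $g=\eta\phi$. By the product rule, \eqref{est.layer} and \eqref{est.H2},
\[
\norm{\nabla(\phi-g)}_{L^2(\Omega)}\le C_\Omega t^{1/2}\norm{w}_{L^2(\Omega)},\qquad
\norm{\nabla^2g}_{L^2(\Omega)}\le C_\Omega t^{-1/2}\norm{w}_{L^2(\Omega)}.
\]
Write $\phi=(\phi-g)+g$. Apply the Cauchy--Schwarz inequality to the first part, and Lemma~\ref{lem.interior} with $U=\Omega\setminus\Sigma_{2t}$ to the second. This gives
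\[
\norm{w}_{L^2(\Omega)}^2\le C_\Omega\big(t^{1/2}+\e t^{-1/2}\big)\norm{\nabla u}_{L^2(\Omega)}\norm{w}_{L^2(\Omega)},
\]
and the lemma follows since $\e\le t$.
\end{proof}

\section{Lipschitz Estimate}

From now on $u$ is a weak solution of \eqref{eq.main}, extended by zero. Testing with $\varphi^2u$, for a cutoff $\varphi$, gives the Caccioppoli inequality
\begin{equation}\label{est.Cacc}
\norm{\nabla u}_{L^2(B_{r/2})}\le Cr^{-1}\norm{u}_{L^2(B_r)},\qquad 0<r\le1,
\end{equation}
with no condition on $\partial D$.

\subsection{Boundary geometry}
Let $\delta(x)=\dist(x,\R^d\setminus D)$. Since $0\notin D$, we have $\delta(x)\le|x|$. Given a unit vector $n$ and $t\in(0,1/2]$, put
\[
z=tn,\qquad p(x)=\max\{t-x\cdot n,\,0\},
\]
and let $B_s^+$ be the half-balls centered at $z$ as in \eqref{est.C2}. If $D$ is $t$-flat in $B_1$ with vector $n$, then
\begin{equation}\label{est.dist}
|\delta-p|\le2t\qquad\text{in } B_{1/2}.
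\end{equation}
To see this, let $x\in B_{1/2}$. The point $x+p(x)n$ lies in $B_1\cap\{y\cdot n\ge t\}$, hence outside $D$, so $\delta(x)\le p(x)$. If $p(x)>2t$, then the ball $B_{p(x)-2t}(x)$ lies in $B_1\cap\{y\cdot n<-t\}\subset D$, so $\delta(x)\ge p(x)-2t$.

\subsection{Excess quantities}
For $0<r\le1$, define
\begin{gather*}
[f]_r=r^{-1-d/2}\norm{f}_{L^2(B_r)},\qquad \Phi(r)=[u]_r,\\
N(r)=\inf_{q\in\R^m}\big\{|q|+K[u-q\delta]_r\big\}.
\end{gather*}
The constant $K\ge1$ is fixed in the next lemma. Since $[\delta]_r\le C$, we have
\begin{equation}\label{est.equiv}
C^{-1}\Phi(r)\le N(r)\le K\Phi(r),\qquad \Phi(s)\le(r/s)^{1+d/2}\Phi(r)\quad\text{for } s\le r.
\end{equation}

\begin{lemma}\label{lem.flat}
There are $K\ge1$ and $\theta\in(0,1/16]$, depending only on $d,m,\Lambda$, with the following property. Let $t\le\theta$. Suppose that $h\in H^1(B_{1/2};\R^m)$ vanishes where $x\cdot n\ge t$ and solves $\nabla\cdot(\hA\nabla h)=0$ in $B^+_{1/4}$. Then there is $q'\in\R^m$ with
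\[
|q'|+K[h-q'p]_\theta\le K\norm{h}_{L^2(B_{1/2})}.
\]
\end{lemma}

\begin{proof}
By \eqref{est.C2}, $h$ is $C^2$ on $\overline{B^+_{1/8}}$. It vanishes at $z$ together with its tangential derivatives. So its first-order Taylor polynomial at $z$ agrees on $B^+_{1/8}$ with $q'p$, where $q'=-\partial_nh(z)$. On the other half of $B_{1/8}(z)$, both $h$ and $p$ vanish. For $t\le\theta\le1/16$ we have $B_\theta\subset B_{2\theta}(z)\subset B_{1/8}(z)$, so Taylor's formula and \eqref{est.C2} yield
\[
|q'|\le C_0\norm{h}_{L^2(B_{1/2})},\qquad [h-q'p]_\theta\le C_0\theta\norm{h}_{L^2(B_{1/2})},
\]
with $C_0\ge8$ independent of $\theta$. Take $K=2C_0$ and $\theta=1/K$.
\end{proof}

\subsection{Excess decay estimate}

\begin{lemma}\label{lem.decay}
If $0<r\le1$ and $D$ is $\beta$-flat in $B_r$, then
\[
N(\theta r)\le\big(1+C(\beta+\e/r)^{1/2}\big)N(r).
\]
\end{lemma}

\begin{proof}
Replacing $u,D,\e$ by $u(r\,\cdot)/r,\ D/r,\ \e/r$, we may assume $r=1$. Put $t=\beta+\e$. If $t>\theta$, the claim follows from $N(\theta)\le CN(1)$, which is a consequence of \eqref{est.equiv}. So let $t\le\theta$. Then $D$ is $t$-flat in $B_1$ with some vector $n$.

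Let $\Omega$ be a smooth domain of fixed shape with $B^+_{1/4}\subset\Omega\subset B^+_{1/3}$. Then $\Omega\subset B_{1/2}\cap\{x\cdot n<t\}$, and therefore
\[
\Omega\setminus\Sigma_{2t}\subset B_1\cap\{x\cdot n<-t\}\subset D.
\]
Thus Lemma~\ref{lem.approx} applies to $u$. Let $v$ be as in that lemma, and set $v=u$ outside $\Omega$. Then $v\in H^1(B_{1/2};\R^m)$, and $v=0$ where $x\cdot n\ge t$.

Fix $q\in\R^m$ and put $L=|q|+K[u-q\delta]_1$. By Lemma~\ref{lem.approx}, \eqref{est.Cacc} and \eqref{est.equiv},
\begin{equation}\label{est.uv}
\norm{u-v}_{L^2(B_{1/2})}\le Ct^{1/2}\Phi(1)\le Ct^{1/2}L.
\end{equation}
The function $h=v-qp$ satisfies the hypotheses of Lemma~\ref{lem.flat}. With $q'$ from that lemma, \eqref{est.uv} and \eqref{est.dist} give
\begin{equation}\label{est.h}
|q'|+K[h-q'p]_\theta\le K\norm{h}_{L^2(B_{1/2})}\le K[u-q\delta]_1+Ct^{1/2}L.
\end{equation}
In particular, $|q+q'|\le CL$. Now
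\[
u-(q+q')\delta=(h-q'p)+(u-v)+(q+q')(p-\delta).
\]
By \eqref{est.uv} and \eqref{est.dist}, the last two terms have $[\,\cdot\,]_\theta$ norm at most $Ct^{1/2}L$. Using $q+q'$ as a competitor for $N(\theta)$, and then \eqref{est.h}, we obtain
\[
N(\theta)\le|q|+|q'|+K[h-q'p]_\theta+Ct^{1/2}L\le(1+Ct^{1/2})L.
\]
Take the infimum over $q$.
\end{proof}

\subsection{Iteration}

\begin{lemma}\label{lem.iteration}
Let $\beta:(\e,1)\to[0,1]$ be measurable, and let $D$ be $\beta(s)$-flat in $B_s$ for each $s\in(\e,1)$. Then
\[
\sup_{\e<r\le1}\Phi(r)\le Ce^{CI}\,\Phi(1),\qquad\text{where } I=\int_\e^1\beta(s)^{1/2}\,\frac{ds}{s}.
\]
\end{lemma}

\begin{proof}
Put $\omega(s)=(\beta(s)+\e/s)^{1/2}$ for $s\in(\e,1)$, and $\omega(s)=0$ otherwise. Then
\[
\int_\theta^1\sum_{j\ge0}\omega(\theta^jR)\,\frac{dR}{R}=\int_\e^1\omega(s)\,\frac{ds}{s}\le I+2.
\]
As $\log(1/\theta)\ge1$, there is $R\in(\theta,1)$ with $\sum_j\omega(\theta^jR)\le I+2$. By Lemma~\ref{lem.decay},
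\[
N(\theta^kR)\le N(R)\prod_{j<k}\big(1+C\omega(\theta^jR)\big)\le e^{C(I+2)}N(R)
\]
whenever $k\ge0$ and $\theta^kR>\e$. Every $r\in(\e,1]$ lies either in $(R,1]$ or in $(\theta^{k+1}R,\theta^kR]$ for such a $k$. So \eqref{est.equiv} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Constants may now depend on $\zeta$. Since $\zeta^{1/2}\le\zeta^\sigma$, Definition~\ref{def.adm} provides $\tau=\tau(\zeta)\in(0,1)$ such that
\[
\zeta\le\frac12\ \text{ on }(0,\tau]^2,\qquad
\int_{\e/\tau}^\tau\zeta(s,\e/s)^{1/2}\,\frac{ds}{s}\le1\ \text{ whenever }\e<\tau^2.
\]
If $\e\ge\tau^2$, then \eqref{est.main} is trivial, so let $\e<\tau^2$. Lemma~\ref{lem.iteration} applies with $\beta(s)=\zeta(s,\e/s)$ and $I\le1+2\log(1/\tau)$. Moreover, $D$ is $\frac12$-flat in $B_\tau$, so $u$ vanishes on a subset of $B_1$ of measure at least $\tau^d/C$. The Poincar\'e inequality then gives $\Phi(1)\le C\norm{\nabla u}_{L^2(B_1)}$. Hence, by \eqref{est.Cacc},
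\[
r^{-d/2}\norm{\nabla u}_{L^2(B_r)}\le C\Phi(2r)\le C\Phi(1)\le C\norm{\nabla u}_{L^2(D_2)}
\]
for $\e<r\le1/2$. This proves \eqref{est.main}, the case $r>1/2$ being trivial.

Since $|D_2|\le|B_2|$, estimate \eqref{est.avg} follows as soon as $|D_r|\ge r^d/C$. If $\zeta(r,\e/r)\le1/2$, this holds because $D$ is $\frac12$-flat in $B_r$. If $r>\e/\tau^2$, it holds because $D$ is $\frac12$-flat in $B_{\tau r}$.
\end{proof}

\begin{remark}\label{rem.example}
Without a lower bound on $|D_r|$, the form \eqref{est.avg} can fail for $r$ comparable to $\e$. Take $d=2$, $m=1$, $\e=1/4$ and $\zeta(r,s)=\min\{1,4s\}$. This modulus is $\sigma$-admissible for all $\sigma>0$. Since $\zeta(r,\e/r)=1$, every bounded domain is $\e$-scale flat.

We use a periodic version of the example of Meyers \cite{M63}. In each disc $B_{1/10}(c)$ with $c\in\frac14\Z^2$, let $A^\e$ have eigenvalue $2$ in the radial direction and $1/2$ in the angular direction, and put
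\[
w=c_2+(x_2-c_2)(10|x-c|)^{-1/2}.
\]
Elsewhere let $A^\e$ be the identity and $w=x_2$. Then $\nabla\cdot(A^\e\nabla w)=0$ in $\R^2$, and $w=1/2$ on $\{x_2=1/2\}$. For small $\kappa>0$, let
\[
D=B_3\cap\big(\{|x|>2\}\cup\{x_2>1/2\}\cup\{x_2<0,\ |x_1|<\kappa^2\}\big).
\]
Define $u=w-1/2$ on the upper component of $D_2$, and $u=0$ on the lower one. For $r=1/2+\kappa$, the set $D_r$ consists of a strip of area at most $2\kappa^2$ and a cap of area comparable to $\kappa^{3/2}$. On the cap, $|\nabla u|\ge\kappa^{-1/4}/C$. As $\kappa\to0$, the left side of \eqref{est.avg} tends to infinity, while the average on the right stays bounded.
\end{remark}

\end{document}
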